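\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\ti}{^\times}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\mathfrak p}
\newcommand{\fra}{\mathfrak a}
\newcommand{\rG}{\mathrm G}
\newcommand{\rD}{\mathrm D}
\newcommand{\rN}{\mathrm N}
\newcommand{\W}{\mathrm W}
\newcommand{\Dev}{\rD(q)^{[\mathrm{ev}]}}
\newcommand{\Dod}{\rD(q)^{[\mathrm{od}]}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\uSO}{\mathbf{SO}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Norm principles over LG rings]{The norm principles of Scharlau and Knebusch for finite algebras over LG rings}
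\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We establish Scharlau's and Knebusch's norm principles over any LG ring, for every finite algebra whose residue field extensions of characteristic $2$ are simple. The algebra need not be flat, $2$ need not be invertible, and the norm can be any multiplicative polynomial law. In this generality the condition on residue fields is also necessary.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(M,q)$ be a quadratic space over a commutative ring $R$. Write $\rG(q)$ for the group of units $u$ with $uq\cong q$, and $\rD(q)$ for the set of invertible values of $q$. Let $\Dev$ and $\Dod$ consist of the products of an even, respectively odd, number of elements of $\rD(q)$. For a finite extension of fields, the norm sends similarity factors to similarity factors (Scharlau \cite{Sch}) and values to products of values (Knebusch \cite{Kb}). Knebusch's principle was carried over to certain semilocal rings in \cite{Za} and \cite{OPZ}. The work closest to ours is that of Gille and Neher. They prove both principles for finite \emph{\'etale} algebras over \emph{semilocal} rings \cite[Thms.~10.13 and 11.1]{GN}, and Springer's theorem over the larger class of LG rings, recalled in \ref{LG}.

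We extend both principles to LG rings and to ramified algebras. A \emph{norm of degree $d\ge1$} on a finite $R$--algebra $S$ is a family of multiplicative maps $N\colon S\ot_RR'\to R'$, natural in the $R$--algebra $R'$, with $N(r)=r^d$ for $r\in R'$. It is thus a polynomial law in the sense of \cite{Ro}. The basic example is the usual norm $\rN_{S/R}$ of a locally free algebra of rank $d$. We call $S$ \emph{$2$--simple} if for every prime $\mathfrak q$ of $S$ containing $2$, lying over the prime $\p$ of $R$, the field extension $\ka(\mathfrak q)/\ka(\p)$ is simple.

\begin{mainthm}
Let $R$ be an LG ring, let $S$ be a $2$--simple finite $R$--algebra, and let $N$ be a norm of degree $d$ on $S$. Then every quadratic space $(M,q)$ over $R$ satisfies
\[
N\big(\rG(q_S)\big)\subset \rG(q),\qquad
N\big(\rD(q_S)\big)\subset\begin{cases}\Dev&\text{if $d$ is even,}\\ \Dod&\text{if $d$ is odd.}\end{cases}
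\]
Conversely, if a finite $R$--algebra $S$ is not $2$--simple, then both inclusions fail for some field $F$ over $R$, some norm on $S_F$ and some quadratic space over $F$.
\end{mainthm}

\'Etale algebras, one-generated algebras and locally free algebras of rank at most $3$ are $2$--simple. \emph{Every} finite algebra is $2$--simple if $[\ka:\ka^2]\le2$ for all residue fields $\ka$ of $R$ of characteristic $2$. This covers all LG rings containing $\frac12$, the ring of all algebraic integers, and the semilocal rings of arithmetic surfaces.

A ramified algebra may have no primitive element after any faithfully flat base change, so the reduction to primitive elements in \cite{GN} is not available. We use it generically instead, and treat the remaining locus by an induction over ideals.

\smallskip
\emph{Scharlau's Norm Principle}, \S\ref{sec:witt}--\S\ref{sec:scharlau}. A minimal counterexample lives over a domain, and it survives integral extensions of odd generic degree. Passing to a Sylow $2$--subgroup reduces it to a quadratic extension of normal domains, which may be non-flat and wildly ramified. The key result, \ref{kernel}, is that the Witt kernel of such an extension lifts from every quotient of the base.

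\smallskip
\emph{Knebusch's Norm Principle}, \S\ref{sec:knebusch}. We first treat one-generated algebras, with no restriction on finite residue fields. We then show in \ref{generation} that, in the isotropic case, one-generated subalgebras and one \'etale quadratic extension already account for all units of $S$.

\smallskip
\emph{Necessity and applications}, \S\ref{sec:appl}. We prove the converse, and apply the theorem to non-flat covers of normal rings and to norm groups of quadrics.

\smallskip
Two things are not achieved here. First, our counterexamples do not use the usual norm. We do not know whether the principles hold for $\rN_{S/R}$ for \emph{every} finite locally free $S$; by transitivity they do hold for towers of $2$--simple locally free algebras. Second, we do not bound the number of factors in Knebusch's principle, as \cite[Thm.~11.1(b)]{GN} does for \'etale algebras and infinite residue fields.

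\section{Preliminaries}

\subsection{LG rings}\label{LG}
A ring $R$ is an \emph{LG ring} if a polynomial over $R$ in finitely many variables takes an invertible value whenever it takes a non-zero value over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$. Semilocal rings are LG. Quotients and integral extensions of LG rings are LG, and finite projective modules of constant rank over an LG ring are free \cite[1.6, 1.7]{GN}.

\begin{lem}\label{basic} Let $R$ be an LG ring.

{\rm (a)} Let $I$ be an ideal, and let $F\in R[x_1,\dots,x_k]$ take an invertible value. Every point of $(R/I)^k$ at which $F$ is invertible lifts to a point of $R^k$ at which $F$ is invertible.

{\rm (b)} Let $n\ge2$ and let $\ell$ be an odd prime with $2^\ell>n$. There is an \'etale algebra $R'=R[y]/(P)$ of degree $\ell$ such that $R'\ot_Rk$ is a field for every residue field $k$ with $|k|\le n$. In particular, all residue fields of $R'$ have more than $n$ elements.
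\end{lem}

\begin{proof}
(a) Take any lift $x$, choose $j\in I$ with $(F(x),j)=R$, and apply the LG property to the polynomial $F(x+jy)$ in $y$.

(b) Choose a monic $P_0\in\mathbb Z[y]$ of degree $\ell$ which is irreducible modulo all primes $p\le n$. It stays irreducible over a field with $p^j\le n$ elements, since $j<\ell$. By the LG property there is $P_1\in R[y]$ of degree $<\ell$ such that $P=P_0+n!\,P_1$ has invertible discriminant.
\end{proof}

\subsection{Quadratic spaces}\label{spaces}
A \emph{quadratic space} is a nonsingular quadratic form $q$ on a projective module $M$ of constant positive rank \cite[4.4]{GN}. We write $b$ for its polar form. The space is \emph{regular} if $b$ is unimodular, which is automatic in even rank. It is \emph{isotropic} if $q$ vanishes on a unimodular vector. We use the following facts over an LG ring $R$.
\begin{enumerate}
\item[(i)] A quadratic space is an orthogonal sum of regular planes and at most one line. A regular plane has the form $c\,\rN_{E/R}$ with $c\in R\ti$ and $E$ quadratic \'etale. An isotropic vector belongs to a hyperbolic pair, and regular spaces can be cancelled \cite[4.7, 4.9, 4.17, 4.20]{GN}.
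\item[(ii)] If $q$ has odd rank, then $\rG(q)=R^{\times2}$ \cite[10.9]{GN}.
\item[(iii)] (Springer's theorem, \cite[Thm.~9.1]{GN}) Let $T=R[t]/(f)$ with $f$ monic of odd degree. If $q_T$ is isotropic, so is $q$. If $q_T\cong q'_T$, then $q\cong q'$.
\end{enumerate}

\subsection{Simple extensions}\label{simple}
A finite field extension $L/\ka$ of characteristic $2$ is simple if and only if $[L:\ka L^2]\le2$, that is, $\dim_L\Omega_{L/\ka}\le1$. Indeed, if $L=\ka L^2(\theta)$, then $L=\ka L^{2^j}(\theta)$ for all $j$, so $\theta$ generates $L$ over the separable closure of $\ka$ in $L$. Hence $2$--simplicity is preserved by base change and by finite \'etale extensions of $S$. The assertions following the Main Theorem also follow, because $[L:L^2]=[\ka:\ka^2]$.

\begin{lem}[Norms]\label{norms} Let $S$ be a finite $R$--algebra.

{\rm (a)} Let $N$ be a norm of degree $d$, let $\theta\in S$ and put $T=R[t]/(N(t-\theta))$. Then $T$ is free of rank $d$, and $N(g(\theta))=\rN_{T/R}(g)$ for all $g\in R[t]$.

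{\rm (b)} If $N$ is a norm and $E$ is a quadratic \'etale $R$--algebra, then $N\circ\rN_{S\ot E/S}=\rN_{E/R}\circ N$ on $S\ot_RE$.

{\rm (c)} If $R=K$ is a field and all residue fields $L$ of $S$ are simple over $K$, then every norm on $S$ has the form $\prod_L\rN_{L/K}^{\,e_L}$ with integers $e_L\ge0$.

{\rm (d)} If $R$ is a normal domain with fraction field $K$, then every norm on $S_K$ comes from a unique norm on $S$.
\end{lem}

\begin{proof}
(a) The polynomial $N(t-\theta)$ is monic of degree $d$. The two sides of the formula are multiplicative in $g$, commute with base change, and agree on the polynomials $t-\lambda$. Hence they agree on monic polynomials, and by homogeneity on all polynomials. Part (b) can be checked after splitting $E$, where it is clear.

For (c) and (d), note that over $\bar K$ a norm is a character of the algebraic group of units of $S_{\bar K}$. This group is the product of a torus and a unipotent group. Therefore
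\begin{equation}\label{product}
N=\textstyle\prod_f f^{m_f},\qquad m_f\ge0,
\end{equation}
where $f$ runs over the $R$--algebra homomorphisms $S\to\bar K$.

(c) Let $x\in S$ map to a generator $\theta\neq0$ of $L$ and to $0$ in the other residue fields. Up to a power of $t$, the polynomial $N(t-x)\in K[t]$ is $\prod(t-f(\theta))^{m_f}$, the product being over the embeddings of $L$. This must be a power of the minimal polynomial of $\theta$, which proves (c).

(d) Let $s_1,\dots,s_k$ generate the $R$--module $S$. By \eqref{product} the coefficients of $N(\sum x_is_i)$ are integral over $R$, so they lie in $R$. Multiplicativity and invariance under the relations among the $s_i$ are polynomial identities, and they can be checked over $K$.
\end{proof}

\section{Patching and Witt kernels}\label{sec:witt}

In this section all rings are \emph{LG rings with infinite residue fields}. A polynomial then takes an invertible value as soon as it is non-zero over every algebraically closed field over the ring.

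\subsection{Discriminants}\label{disc}
Let $\W(R)$ be the Witt group of regular spaces of constant even rank. A class \emph{dies} over an $R$--algebra if its image there is zero. By cancellation, this means that its representatives become hyperbolic.

The centre $\Dis(\psi)$ of the even Clifford algebra of $\psi$ is quadratic \'etale. It is unchanged by scaling $\psi$, and it defines a homomorphism $\W(R)\to H^1(R,\mathbb Z/2)$ \cite[IV]{Kn}. Let $\W_0(R)$ be the kernel. The map
\[
\W(R)\to\W_0(R),\qquad \psi\mapsto\psi^\circ=\psi-[\rN_{\Dis(\psi)/R}],
\]
commutes with base change and is the identity on $\W_0(R)$.

A similitude of $\psi$ is \emph{proper} if it acts trivially on $\Dis(\psi)$. A reflection acts by the standard involution. So any similitude can be made proper by composing it with a reflection over a suitable direct factor of $R$.

Suppose $\Dis(\psi)$ is split, and let $h$ be the split form of the same rank. Fix an isomorphism $\Dis(\psi)\cong\Dis(h)$. The isometries $\psi\to h$ inducing it form an $\uSO(h)$--torsor $Y_\psi$, which is smooth, affine and finitely presented. As above, $\psi$ dies over $C$ if and only if $Y_\psi(C)\ne\emptyset$. In particular, a class in $\W_0$ that dies modulo a nilpotent ideal is zero. A class that dies over a filtered colimit dies at a finite stage.

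\begin{lem}\label{wall} Let $(M,q)$ be a regular space of even rank over $R$.

{\rm (a)} Let $T$ be a finite free $R$--algebra, and let $F$ be a regular function on the Weil restriction of $\uSO(q_T)$ to $R$ which vanishes identically on no geometric fibre. Then $F(g)\in R\ti$ for some $g\in\SO(q_T)$.

{\rm (b)} For every ideal $I$, the map $\SO(q)\to\SO(q_{R/I})$ is surjective.
\end{lem}

\begin{proof}
We use Wall's parametrization \cite{Wa}. The bilinear forms $\chi$ on $M$ with $\chi(m,m)=q(m)$ make up an affine space. For unimodular $\chi$, define $g_\chi$ by $\chi((1-g_\chi)m,m')=b(m,m')$. For any endomorphism $g$ and $w=(1-g)m$ we have $q(gm)=q(m)-b(m,w)+q(w)$. Hence $\chi\mapsto g_\chi$ identifies the unimodular $\chi$ with the open subscheme $U$ of $\mathbf O(q)$ on which $1-g$ is invertible. The geometric fibres of $U$ are irreducible and meet a maximal torus, so $U\subset\uSO(q)$.

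The Weil restriction of $\uSO(q_T)$ has irreducible geometric fibres. That of $U_T$ is thus dense in each fibre, and it is a principal open subscheme of an affine space. Clearing denominators in $F$ gives (a). By (a), every element of $\SO(q_{R/I})$ is a product of two points of $U$. These lift by \ref{basic}(a).
\end{proof}

\begin{lem}[Patching]\label{patch}
Let $B\to C$ be a ring homomorphism which maps an ideal $\fra$ of $B$ bijectively onto an ideal of $C$. A class $\psi\in\W_0(B)$ which dies over $C$ and over $B/\fra$ is zero.
\end{lem}

\begin{proof}
We have $B=C\times_{C/\fra}B/\fra$, and the same holds for the points of the affine scheme $Y_\psi$. The map $Y_\psi(C)\to Y_\psi(C/\fra)$ is surjective by \ref{wall}(b). Hence any point of $Y_\psi(B/\fra)$ extends to $B$.
\end{proof}

\begin{lem}[Minimal non-zero classes]\label{minimal}
Let $0\ne\psi\in\W_0(R)$. After replacing $R$ by a quotient, $\psi$ is non-zero and dies over $R/I$ for every ideal $I\ne0$. In this situation $R$ is a domain, and $\psi$ does not die over any integral extension domain $R_1\supset R$ whose fraction field has finite odd degree over that of $R$.
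\end{lem}

\begin{proof}
The first claim follows from Zorn's lemma and \ref{disc}, which also shows that $R$ is reduced. If $xy=0$ with $x,y\ne0$, then $(x)\cap(y)=0$. Applying \ref{patch} to $R\to R/(y)$ and $\fra=(x)$ gives $\psi=0$, which is absurd.

Suppose $\psi$ dies over $R_1$. We may assume $R_1=R[x_1,\dots,x_k]$. Multiplying the $x_i$ successively by non-zero elements of $R$, we get a tower $R=T_0\subset\dots\subset T_k\subset R_1$ with the following properties: each $T_i$ is one-generated and free of odd rank over $T_{i-1}$, and $\delta R_1\subset T_k$ for some $0\ne\delta\in R$. Since $\psi$ dies over $R/(\delta)$, it dies over $T_k$ by \ref{patch} with $\fra=\delta R_1$. Now \ref{spaces}(iii) gives $\psi=0$.
\end{proof}

We next lift Witt kernels, beginning with the flat case.

\begin{lem}\label{flatkernel}
Let $T=R[x]$ be free with basis $1,x$, and let $I$ be an ideal of $R$. Every class in $\W_0(R/I)$ which dies over $T/IT$ lifts to a class in $\W_0(R)$ which dies over $T$.
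\end{lem}

\begin{proof}
Write $x^2=\tau x-\nu$. Represent the class by $\psi$, and let $(M,h)$ be the split space over $R$ of the same rank. A point of $Y_\psi(T/IT)$ has the form $g=g_0+xg_1$ with $g_0,g_1$ defined over $R/I$.

We can choose $g$ with $g_1$ invertible. By \ref{wall}(a) it suffices to check this over an algebraically closed field $k$, where we identify $Y_\psi$ with $\uSO(h)$. If $T_k=k\times k$, take $g=(1,g')$ with $g'$ diagonal and without eigenvalue $1$. If $T_k=k[\epsilon]$, take $g=1+\epsilon Z$ with $Z=\diag(1,-1)$ on each hyperbolic plane.

For any endomorphism $J$ of $M$ and $m\in M$ we have
\[
h\big((J+x)m\big)=h(Jm)-\nu h(m)+x\big(b(Jm,m)+\tau h(m)\big).
\]
So the form $h\circ(J+x)$ is defined over the base if and only if $b(Jm,m)=-\tau h(m)$ for all $m$. These $J$ make up an affine space over $R$. On it the polynomial $\rN_{T/R}\det(J+x)$ takes an invertible value: over $k$, take $J=\diag(-\lambda,\lambda-\tau)$ on each hyperbolic plane, with $\lambda$ general.

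The endomorphism $g_0g_1^{-1}$ is a point of this affine space over $R/I$, and the corresponding form is $\psi\circ g_1^{-1}$. By \ref{basic}(a) it lifts to a point $J$ over $R$ with $J+x$ invertible. Then $\widetilde\psi=h\circ(J+x)$ is a regular space over $R$ which lifts $\psi$ and dies over $T$. The class $\widetilde\psi^\circ$ is as required.
\end{proof}

\begin{prop}[Lifting Witt kernels]\label{kernel}
Let $A\supset R$ be a finite $R$--algebra with an $R$--linear map $\tau\colon A\to R$ such that $\tau(1)=2$ and $x^2-\tau(x)x\in R$ for all $x\in A$. For every ideal $I$ of $R$, the map
\[
\Ker\big(\W_0(R)\to\W_0(A)\big)\longrightarrow\Ker\big(\W_0(R/I)\to\W_0(A/IA)\big)
\]
is surjective.
\end{prop}

\begin{proof}
Let $\zeta$ lie in the right-hand side. The algebra $A$ is a filtered colimit of finitely presented algebras of the same kind. To see this, take module generators of $A$ and finitely many of their relations, including a multiplication table and the quadratic equations of the generators and of their pairwise sums. We may therefore assume that $A$ is finitely presented.

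Call a class over a quotient of $R$ \emph{liftable} if it comes from the left-hand side. For $x\in A$ put $\nu(x)=\tau(x)x-x^2$ and $T_x=R[t]/(t^2-\tau(x)t+\nu(x))$. This algebra maps to $A$. By \ref{flatkernel}, a class in $\W_0(R/J)$ which dies over $T_x/JT_x$ is liftable. Let $I_2$ be the radical of $I+\tau(A)$.

\smallskip
(I) \emph{The image of $\zeta$ over $R_2=R/I_2$ is liftable.} The computation adapts Hoffmann's treatment of field extensions of exponent one \cite{Ho}. Put $C=A/I_2A$. Since $R_2$ is reduced, $R_2\subset C$ by lying over. Moreover $2=0$ in $R_2$, and all squares of $C$ lie in $R_2$.

Represent $\zeta$ over $R_2$ by $\psi$. Choose a symplectic basis $(u_i,y_i)$ of its polar form, and a Lagrangian $\Lambda$ of $\psi_C$. We may replace $u_i$ by $u_i+\sum_js_{ij}y_j$ for any symmetric matrix $s$ over $R_2$. The span of the new $u_i$ is complementary to $\Lambda$ if and only if a certain determinant $\Delta(s)\in C[s]$ is invertible. This polynomial is non-zero over each residue field of $C$, because the symplectic Lagrangian Grassmannian is irreducible. As $\Delta^2\in R_2[s]$, we can make $\Delta(s)$ invertible.

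Then $\Lambda$ has a basis $y_i+\sum_j\phi_{ij}u_j$. With $\alpha_i=\psi(u_i)$ and $\beta_i=\psi(y_i)$, we have
\begin{equation}\label{lagr}
\phi_{ij}=\phi_{ji},\qquad \beta_i+\phi_{ii}+\textstyle\sum_j\alpha_j\phi_{ij}^2=0 .
\end{equation}
In particular $\phi_{ii}\in R_2$.

Fix $i<j$ and lift $\phi_{ij}$ to $x\in A$. Over $T_x\ot R_2=R_2[t]/(t^2-\phi_{ij}^2)$, make the substitution $y_i\mapsto y_i+tu_j$, $y_j\mapsto y_j+tu_i$. It preserves the polar form, and it replaces $\beta_i,\beta_j$ by $\beta_i+\alpha_j\phi_{ij}^2$ and $\beta_j+\alpha_i\phi_{ij}^2$. The new form is defined over $R_2$ and has the same Arf invariant $\sum\alpha_i\beta_i$. So it differs from the old one by a liftable class. After doing this for all $i<j$, we have $\beta_i=\phi_{ii}+\alpha_i\phi_{ii}^2$ by \eqref{lagr}. The vectors $y_i+\phi_{ii}u_i$ then span a Lagrangian over $R_2$. This proves (I).

\smallskip
(II) Suppose $\zeta$ is not liftable. By Zorn's lemma there is an ideal $J$, maximal among those with $I\subset J\subset I_2$ for which $\zeta_{R/J}$ is not liftable. By (I) we have $J\ne I_2$, and by \ref{disc} the ideal $J$ is radical. Choose $\delta\in I_2\setminus J$ and a minimal prime $\p$ over $J$ with $\delta\notin\p$. Then $(R/J)_\p=\ka(\p)=:\ka$ and $\tau(A)\not\subset\p$.

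Let $L$ be a residue field of $A\ot\ka$. We claim $[L:\ka]\le2$. If $L\ne\ka$, the elements of $A$ whose image in $L$ is outside $\ka$ span $A\ot\ka$, so one of them, say $x$, has $\tau(x)\notin\p$. Its image is separable of degree $2$. For $y\in L$ the extension $\ka(x,y)$ is then simple, hence of degree $2$, and so $L=\ka(x)$.

Put $T=R$ if $L=\ka$, and $T=T_x$ otherwise. Let $\bar T=T/JT$, so that $\bar T_\p=L$. Since $A$ is finitely presented, we may replace $\delta$ by a multiple outside $\p$ and assume that $A\to L$ comes from a $T$--algebra homomorphism $A\to\bar T[1/\delta]$. Let $C$ be its image.

The module $\bar T$ is free over the reduced ring $R/J$, so $\delta\bar T$ embeds in $\bar T[1/\delta]$. For large $m$ we have $\delta^mC\subset\delta\bar T$. Thus $\fra=\delta^mC$ is a common ideal of $\bar T$ and $C$.

By maximality of $J$, there is a liftable class $\zeta'$ over $R/J$ such that $\zeta-\zeta'$ dies modulo $\delta^m$. This difference dies over $C$ and over $\bar T/\fra$, hence over $\bar T$ by \ref{patch}. It is therefore liftable, and so is $\zeta_{R/J}$. This is a contradiction.
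\end{proof}

\section{Scharlau's Norm Principle}\label{sec:scharlau}

\begin{thm}\label{scharlau}
Let $R$ be an LG ring, let $N$ be a norm on a $2$--simple finite $R$--algebra $S$, and let $q$ be a quadratic space over $R$. Then $N(\rG(q_S))\subset\rG(q)$.
\end{thm}

The proof is given in \ref{pfscharlau}. In \ref{iff} and \ref{step}, the ring $R$ is LG with infinite residue fields, and $q$ has even rank. For fields of characteristic $\ne2$, the next lemma is essentially \cite[VII, 4.5]{Lam}.

\begin{lem}\label{iff}
Let $B=R[a]$ be free with basis $1,a$, where $a^2=\tau a-\nu$ and $\nu\in R\ti$. Then $\nu\in\rG(q)$ if and only if the class $\xi=[q_B]-[aq_B]\in\W_0(B)$ comes from $\W_0(R)$.
\end{lem}

\begin{proof}
Let $s\colon B\to R$ be the linear form with $s(1)=0$ and $s(a)=1$. The Scharlau transfer $s_*$ \cite[10.2]{GN} kills every space extended from $R$, since the original module becomes a Lagrangian. On the other hand,
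\[
s\big(a\,q(m+am')\big)=q(m+\tau m')-\nu q(m').
\]
So $s_*\xi=-[q\perp-\nu q]$. If $\xi$ comes from $R$, it follows that $q\cong\nu q$.

Conversely, let $\Phi$ be a proper similitude of $q$ with multiplier $\nu$. By \ref{wall}(a) we can choose it so that $\Phi-a$ is invertible over $B$. Indeed, over an algebraically closed field one can take $\diag(\lambda,\nu/\lambda)$ on each hyperbolic plane, with $\lambda$ general. Now
\[
q\big((\Phi-a)m\big)=a\,q'(m),\qquad\text{where } q'(m)=\tau q(m)-b(\Phi m,m).
\]
Hence $q'$ is a regular space over $R$ with $q'_B\cong aq_B$, and $\xi$ is the image of $([q]-[q'])^\circ$.
\end{proof}

\begin{prop}[The quadratic step]\label{step}
Let $R$ be a normal domain with fraction field $K$, and let $A$ be its integral closure in a quadratic field extension $K'$, separable or not. Let $a\in\rG(q_A)$ and $\nu=\rN_{K'/K}(a)$. If $\nu\in\rG(q_{R/I})$ for all ideals $I\ne0$, then $\nu\in\rG(q)$.
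\end{prop}

\begin{proof}
If $a\in R$, then $\nu=a^2$. Otherwise $B=R[a]$ is as in \ref{iff}. Replace $A$ by a finite subalgebra containing $B$ over which $\xi$ dies, and choose $0\ne\delta\in R$ with $\delta A\subset B$.

By \ref{iff} over $R/(\delta)$, the image of $\xi$ over $B/\delta B$ comes from a class $\zeta\in\W_0(R/(\delta))$. This class dies over $A/\delta A$. Proposition \ref{kernel}, with $\tau$ the trace, lifts it to a class $\widetilde\zeta\in\W_0(R)$ which dies over $A$. Then $\xi-\widetilde\zeta_B$ dies over $A$ and over $B/\delta A$, so it is zero by \ref{patch}. Now apply \ref{iff} over $R$.
\end{proof}

\subsection{Proof of Theorem \ref{scharlau}}\label{pfscharlau}
In odd rank the claim follows from \ref{spaces}(ii), so let $q$ have even rank. Iterating \ref{basic}(b) gives a tower of one-generated extensions of odd degree whose union is an LG ring with infinite residue fields. By \ref{spaces}(iii) we may assume that $R$ itself has infinite residue fields. We argue by induction on the degree $d$ of $N$, for all such $R$ and $S$ at once.

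Let $a\in\rG(q_S)$, and suppose that $\psi=[q\perp-N(a)q]\in\W_0(R)$ is non-zero. Replace $R$ by a quotient as in \ref{minimal}, and let $K$ be its fraction field. Choose a finite normal extension $\Omega/K$ containing all residue fields of $S_K$, and a Sylow $2$--subgroup $P$ of $\operatorname{Aut}(\Omega/K)$. If $\operatorname{char}K\ne2$, put $K_1=\Omega^P$. If $\operatorname{char}K=2$, let $K_1$ be the separable closure of $K$ in $\Omega^P$.

In both cases $[K_1:K]$ is odd. Every residue field $L$ of $S_{K_1}$ embeds in $\Omega$ and is simple over $K_1$; in characteristic $2$ this is where we use that $S$ is $2$--simple. If $L\ne K_1$, then $L$ contains a quadratic extension of $K_1$, since $P$ is a $2$--group and inseparability over $K_1$ occurs only in characteristic $2$.

Let $R_1$ be the integral closure of $R$ in $K_1$. By \ref{minimal}, it suffices to show $N(a)\in\rG(q_{R_1})$. By \ref{norms}(c) and (d), the norm $N$ is over $R_1$ a product of norms induced by the maps $\rN_{L/K_1}$. If there is more than one factor, we are done by induction. So let $N$ be induced by a single $\rN_{L/K_1}$. If $L=K_1$, then $N$ is an algebra homomorphism and the claim is clear.

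Otherwise choose a quadratic extension $K'\subset L$ of $K_1$, and let $A$ be the integral closure of $R_1$ in $K'$. By \ref{norms}(d), the map $\rN_{L/K'}$ induces a norm $N'$ of degree $d/2$ on $S_A$. By induction $N'(a)\in\rG(q_A)$, and we have $N(a)=\rN_{K'/K_1}(N'(a))$. A non-zero ideal $I$ of $R_1$ meets $R$ non-trivially, so $\psi$ dies over $R_1/I$. Proposition \ref{step} now gives $N(a)\in\rG(q_{R_1})$. \qed

\section{Knebusch's Norm Principle}\label{sec:knebusch}

\begin{thm}\label{knebusch}
Let $R$ be an LG ring, let $N$ be a norm of degree $d$ on a $2$--simple finite $R$--algebra $S$, and let $(M,q)$ be a quadratic space over $R$. Then $N(\rD(q_S))$ is contained in $\Dev$ if $d$ is even, and in $\Dod$ if $d$ is odd.
\end{thm}

\subsection{Setting}\label{setting}
The set $\Dev$ is a group containing $R^{\times2}$, and $\Dod=c\,\Dev$ for any $c\in\rD(q)$. In rank $1$ the theorem is obvious. In rank $2$ we have $q=c\,\rN_{E/R}$, and it follows from \ref{norms}(b).

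\emph{For the rest of the section $M$ has rank $\ge3$.} We fix a regular plane $c\,\rN_{E/R}$ in $M$ and a vector $m_0$ in it with $q(m_0)=c$. Note that $\rN_{E/R}(E\ti)\subset\Dev$. We must show that $N(q(v)/c)\in\Dev$ whenever $v\in M_S$ and $q(v)\in S\ti$.

The first lemma uses Springer's reduction of the degree, in the form developed for rings in \cite{PR} and \cite[\S9]{GN}.

\begin{lem}\label{linear}
Let $f\in R[t]$ be monic with $f(0)\in R\ti$. If $q$ is isotropic over $T=R[t]/(f)$, then $f(0)\in\Dev$.
\end{lem}

\begin{proof}
We use induction on $n=\deg f$, the case $n=0$ being trivial. If $n$ is odd, then $q$ is isotropic by \ref{spaces}(iii), and $\Dev=R\ti$. So let $n\ge2$ be even.

Write $M_T=\langle e,e'\rangle\perp M'$ with $(e,e')$ a hyperbolic pair. For $y\in M'$ consider the Eichler transformation
\[
E_y(w)=w+b(w,e')y-b(w,y)e'-q(y)b(w,e')e'.
\]
The vectors
\begin{equation}\label{param}
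v=\beta\,E_y\big(e'+x-q(x)e\big),\qquad \beta\in T,\quad x,y\in M',
\end{equation}
are zeros of $q_T$, parametrized by a free $R$--module.

Over any field $k$ over $R$, every isotropic vector $w=\alpha e+\beta e'+w'$ of $M\ot T_k$ has this form. This is clear, with $y=0$, if $\beta$ is invertible. In general, the $e'$--coordinate of $E_{-y}(w)$ is $\beta+b(w',y)-\alpha q(y)$. By the Chinese remainder theorem it suffices to make this non-zero over each residue field of $T_k$. Suppose it vanishes for all $y$. Then $\beta=0$ and $q(w')=0$. If $\alpha=0$, then $w'\ne0$ lies in the radical of $M'$. If $\alpha\ne0$, then $q$ is additive on $M'$, so $b$ and then $q$ vanish on $M'$. Both contradict nonsingularity.

Represent $v$ by a polynomial $v(t)=\sum_{i<n}v_it^i\in M[t]$. Then $q(v(t))=fQ$, where $Q$ has degree $\le n-2$ and its coefficient of $t^{n-2}$ is $q(v_{n-1})$. For $\varphi\in M^*$ put
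\[
F=q(v_{n-1})\,q(v_0)\,\operatorname{Res}\big(Q,\varphi(v(t))\big),
\]
the resultant being taken for the formal degrees $n-2$ and $n-1$. This is a polynomial in $\beta,x,y,\varphi$.

We claim that $F$ takes an invertible value. It suffices to find a non-zero value over each field $k$ over $R$ which is finite or algebraically closed. Over such a field, $M_k$ contains a hyperbolic pair $(e_1,e_2)$ and a vector $z$ orthogonal to it with $q(z)=\gamma\ne0$. For a monic $g$ of degree $n-1$, write $g^2=fQ_0+r$ with $\deg r<n$, and put
\[
v(t)=e_2-\gamma r\,e_1+g\,z,\qquad \varphi=b(\,\cdot\,,e_1).
\]
Then $q(v(t))=\gamma fQ_0$ and $\varphi(v(t))=1$. So $F\ne0$ provided that $Q_0(0)\ne0$. For $n=2$ we have $Q_0=1$. For $n\ge4$ take $g=t^{n-1}+\lambda t^{n/2}$. Then $Q_0(0)=\lambda^2+2\mu\lambda+\mu'$ for constants $\mu,\mu'$, and this is non-zero for some $\lambda\in k$, even if $k=\mathbb F_2$. The claim follows.

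For a value of the parameters with $F\in R\ti$, the polynomial $Q_1=Q/q(v_{n-1})$ is monic of degree $n-2$ and has invertible constant term. The vector $v(t)$ is isotropic over $R[t]/(Q_1)$. By induction $Q_1(0)\in\Dev$, and $f(0)Q_1(0)=q(v_0)/q(v_{n-1})$.
\end{proof}

Call a finite free $R$--algebra \emph{curvilinear} if its geometric fibres are one-generated, that is, products of algebras $k[\epsilon]/(\epsilon^j)$. Finite free \'etale extensions of a curvilinear algebra are curvilinear. The next lemma is a variant of the construction of unit generators in \cite[\S3]{GN}.

\begin{lem}\label{generators}
Let $T$ be curvilinear and let $a\in T\ti$. There are an \'etale $R$--algebra $R'$ of odd degree and a unit $x$ of $T'=T\ot_RR'$ such that $T'=R[x]=R[ax]$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $T$. Choose an odd prime $\ell$ with $2^\ell>n:=2r^2\ell^2$, and take $R'$ as in \ref{basic}(b). The required condition is the invertibility of $\Delta(x)\Delta(ax)$, where $\Delta(x)=\rN_{T'/R}(x)\det(1,x,\dots,x^{r\ell-1})$. This is a polynomial of degree $\le n$, and it is non-zero over each residue field $k$. So it takes a non-zero value if $|k|>n$.

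If $|k|\le n$, then $k'=R'\ot k$ is a field with more than $n$ elements. Hence there is a unit $x_0$ of $T_{k'}$ such that $x_0$ and $ax_0$ both generate $T_{k'}$ over $k'$. Let $\lambda\in k'^\times$ and $z\in\{x_0,ax_0\}$. The element $\lambda z$ generates over $k$ if its characteristic polynomial over $k'$ is coprime to all its conjugates under $1\ne\sigma\in\operatorname{Gal}(k'/k)$. For each $z$ and $\sigma$ this excludes at most $r^2$ values of $\sigma(\lambda)/\lambda$, and each value is taken at most $|k|-1$ times. As $2\ell r^2(|k|-1)<|k|^\ell-1$, some $x=\lambda x_0$ will do.
\end{proof}

\begin{lem}[Reduction to the isotropic case]\label{reduction}
Let $S$ be a finite $R$--algebra and let $v\in M_S$ with $q(v)\in S\ti$. Modulo squares, $q(v)/c$ is a product of three elements $\rN_{S_i/S}(y_i)$, where $S_i$ is a finite free \'etale $S$--algebra, $q_{S_i}$ is isotropic and $y_i\in S_i\ti$.
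\end{lem}

\begin{proof}
By \ref{basic}(b) we may pass to an \'etale extension of $S$ of odd degree, and so assume that all residue fields of $S$ have more than $12$ elements. For $m\in M_S$ put
\[
w_1=m,\qquad w_2=v+m,\qquad w_3=q(v)m+q(m)v .
\]
Then $q(w_3)=q(v)q(w_1)q(w_2)$. The quadratic form $\Delta(w)=b(w,m_0)^2-4c\,q(w)$ is non-zero over each residue field, since $m_0$ lies in a regular plane. Hence $q(w_1)q(w_2)\Delta(w_1)\Delta(w_2)\Delta(w_3)$ is a polynomial in $m$ of degree $\le12$ which is non-zero over each residue field. Choose $m$ so that it is invertible.

The algebra $S_i=S[y]/(cy^2-b(w_i,m_0)y+q(w_i))$ is \'etale. The vector $w_i-ym_0$ is isotropic over it, and $\rN_{S_i/S}(y)=q(w_i)/c$. The product of these three norms is $q(v)/c$ modulo squares.
\end{proof}

\begin{prop}\label{curvi}
Let $T$ be curvilinear, and let $v\in M_T$ with $q(v)\in T\ti$. Then $\rN_{T/R}(q(v)/c)\in\Dev$.
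\end{prop}

\begin{proof}
By \ref{reduction} it suffices to show $\rN_{T/R}(a)\in\Dev$ when $T$ is curvilinear, $q_T$ is isotropic and $a\in T\ti$. Choose $T'$ and $x$ as in \ref{generators}. Applying \ref{linear} to the characteristic polynomials of $x$ and $ax$ shows that $\rN_{T'/R}(-x)$ and $\rN_{T'/R}(-ax)$ lie in $\Dev$. Their quotient is an odd power of $\rN_{T/R}(a)$.
\end{proof}

\begin{prop}\label{generation}
Let $N$ be a norm on a $2$--simple finite $R$--algebra $S$. If $q$ is isotropic over $\ka(\mathfrak q)$ for every prime $\mathfrak q$ of $S$, then $N(S\ti)\subset\Dev$.
\end{prop}

\begin{proof}
The group $H=\{a\in S\ti:N(a)\in\Dev\}$ contains the following elements:
\begin{enumerate}
\item[(i)] all squares;
\item[(ii)] $\rN_{S\ot E/S}(y)$ for $y\in(S\ot E)\ti$, by \ref{norms}(b) and \ref{setting};
\item[(iii)] $q(w)/c$ for $\theta\in S$ and $w\in M\ot R[\theta]$ with $q(w)$ invertible, by \ref{norms}(a) and \ref{curvi}.
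\end{enumerate}
By Zorn's lemma there is an ideal $J$ of $S$, maximal with the property that all units $\equiv1\pmod J$ lie in $H$. Put $B=S/J$. We have to show $B=0$. Suppose not. It is enough to find $0\ne\varepsilon\in B$ such that every unit of $B$ in $1+\varepsilon B$ is the image of an element of $H$, for this contradicts the maximality of $J$.

Suppose first that $B$ contains $\varepsilon\ne0$ with $\varepsilon^2=0$. Choose $\omega\in E$ of trace $1$. For $s\in B$, the element $1+\varepsilon s$ is the norm of the unit $1+\varepsilon s\omega$ of $B\ot E$. This unit lifts to $(S\ot E)\ti$ by \ref{basic}(a), and (ii) applies.

Suppose now that $B$ is reduced. Let $\p$ be a minimal prime over the kernel of $R\to B$, and put $\ka=\ka(\p)$. Then $B_\p$ is a non-zero reduced finite $\ka$--algebra, so $B_\p=L\times B'$ with $L$ a field. If $\ka$ has characteristic $0$ or $2$, put $L_0=L$ and $e=1$. If it has odd characteristic $p$, let $L_0$ be the separable closure of $\ka$ in $L$, and let $e$ be a power of $p$ with $x^e\in L_0$ for all $x\in L$. In all cases $e$ is odd and $L_0/\ka$ is simple. Moreover $q$ is isotropic over $L_0$, by Springer's theorem for fields.

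Choose $\theta\in S$ with image $(\theta_0,0)$ in $B_\p$, where $\theta_0\ne0$ generates $L_0$. Let $\Lambda$ be the image of $R[\theta]$ in $B$. Then $L_0\times0\subset\Lambda_\p$. The isotropic vectors span $M_{L_0}$, so one of them is not orthogonal to $m_0$. Clearing denominators, we obtain $w_0\in M\ot\Lambda$ such that $q(w_0)=0$ and such that $\eta=b(m_0,w_0)/c\in\Lambda$ satisfies $\eta\Lambda_\p=L_0\times0$.

Let $s_1,\dots,s_k$ generate the $R$--module $B$. Choose $\delta\in R\setminus\p$ with $\delta(\eta s_i)^e\in\eta\Lambda$ for all $i$, and with $p\delta\eta=0$ if $e>1$. Put $\varepsilon=\delta\eta\ne0$. For a unit $a=1+\varepsilon\sum r_is_i$ with $r_i\in R$, we get
\[
a^e=1+\textstyle\sum_i r_i^e\delta^e(\eta s_i)^e=1+\eta\lambda=q(m_0+\lambda w_0)/c
\]
for some $\lambda\in\Lambda$. Since $B$ is integral over $\Lambda$, the element $a^e$ is a unit of $\Lambda$. By \ref{basic}(a), the vector $m_0+\lambda w_0$ lifts to a vector in $M\ot R[\theta]$ with invertible value. So $a^e$ is the image of an element of $H$ by (iii). By (i) and \ref{basic}(a), the same holds for $a^{e-1}$, hence for $a$.
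\end{proof}

\subsection{Proof of Theorem \ref{knebusch}}
Apply \ref{reduction} to $v\in M_S$. The algebras $S_i$ are $2$--simple over $R$ by \ref{simple}, and they carry the norms $N\circ\rN_{S_i/S}$. Proposition \ref{generation} gives $N(q(v)/c)\in\Dev$, that is, $N(q(v))\in c^d\,\Dev$. \qed

\section{Necessity and applications}\label{sec:appl}

The following result completes the proof of the Main Theorem.

\begin{prop}
Let $S$ be a finite $R$--algebra which is not $2$--simple. There are a field $F$ over $R$, a norm $N$ of degree $2$ on $S_F$, a quadratic space $q$ of rank $4$ over $F$ and an element $a\in\rG(q_{S_F})\cap\rD(q_{S_F})$ such that $N(a)$ lies neither in $\rG(q)$ nor in $\Dev$.
\end{prop}

\begin{proof}
Let $L/\ka$ be a non-simple residue field extension of characteristic $2$, and put $k=\ka L^2$. By \ref{simple} there are $\theta_1,\theta_2\in L$ with $[k(\theta_1,\theta_2):k]=4$. Put $c_i=\theta_i^2\in k$, and let $F=k(z)$ with $z$ an indeterminate. Then $L(z)$ is a residue field of $S_F$. The projection onto it, followed by $x\mapsto x^2$, is a norm $N$ of degree $2$.

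Let $\phi=X^2+XY+zY^2$ and $q=\phi\perp c_1\phi$. This form is hyperbolic over $L(z)$, hence over the corresponding local factor of $S_F$. Let $a$ be a lift of $\theta_2$ in this factor, and $1$ in the other factors. Then $a$ is both a value and a similarity factor of $q_{S_F}$, and $N(a)=c_2$.

Since $q$ is a Pfister form, $\rG(q)=\rD(q)=\Dev$. It remains to see that $q\perp c_2q$ is anisotropic. For $X,Y\in k[z]$ not both zero, the leading coefficient of $\phi(X,Y)$ is a non-zero square in $k$. An isotropic vector would therefore give a linear relation over $k^2$ among $1,c_1,c_2,c_1c_2$. Taking square roots contradicts the choice of $\theta_1,\theta_2$.
\end{proof}

\begin{cor}[Non-flat covers]
Let $R$ be a normal LG domain with fraction field $K$. Let $S\supset R$ be a $2$--simple finite extension domain with fraction field $L$; for instance, $S$ can be any finite extension domain if $2\in R\ti$. Then both norm principles hold for $\rN_{L/K}\colon S\to R$.
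\end{cor}

\begin{proof}
By \ref{norms}(d), the map $\rN_{L/K}$ defines a norm on $S$.
\end{proof}

For an $R$--scheme $X$, let $\rN_X(R)$ be the group generated by the groups $\rN_{S/R}(S\ti)$, where $S$ runs over the faithfully projective algebras with $X(S)\ne\emptyset$. Let $\rN^{\text{\'et}}_X(R)$ be the analogous group for \'etale $S$. For a quadric over a semilocal ring, \cite[Thm.~14.13]{GN} shows $\rN_X^{\text{\'et}}(R)=\Dev$. The comparison with $\rN_X(R)$ is discussed in \cite[14.14]{GN}, where it is known for fields and in ranks $2$ and $3$.

\begin{cor}[Norm groups of quadrics]
Let $R$ be a semilocal ring such that $[\ka:\ka^2]\le2$ for all its residue fields $\ka$ of characteristic $2$. Let $X$ be the quadric of a quadratic space $q$ of rank $\ge2$ over $R$. Then $\rN_X(R)=\rN_X^{\text{\rm\'et}}(R)=\Dev$.
\end{cor}

\begin{proof}
We only need $\rN_X(R)\subset\Dev$. Let $X(S)\ne\emptyset$. After decomposing $R$, we may assume that $S$ has constant rank. Since $q_S$ contains a hyperbolic plane, both $1$ and any $a\in S\ti$ lie in $\rD(q_S)$. Applying \ref{knebusch} to these two values gives $\rN_{S/R}(a)\in\Dev$.
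\end{proof}

\end{document}
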